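\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{The Cohomological Equation for Jointly Integrable Systems on 3-Manifolds: A Short Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Shi that trivial periodic cycle functional characterizes coboundaries over jointly integrable DA-systems and Diophantine AB-systems in dimension three. For DA-systems, the proof averages the functional over large parallelograms. It applies to all H\"older functions, needs no bunching, and loses no derivative.
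\end{abstract}

\section{Introduction}

Given a diffeomorphism $f$ of a closed manifold $M$ and a function $\varphi:M\to\R$, the cohomological equation asks for a function $u$ and a constant $c$ with
\begin{equation}\label{eq:coh}
\varphi=u\circ f-u+c.
\end{equation}
We take $f$ to be {\it partially hyperbolic}: it preserves a dominated splitting $TM=E^s\oplus E^c\oplus E^u$, and in a suitable metric $\|Df|_{E^s}\|$ and $\|Df^{-1}|_{E^u}\|$ are at most some $\nu<1$. The foliations tangent to $E^s$ and $E^u$ are written $\cF^s$ and $\cF^u$, and their leaf distances $d_s$ and $d_u$. If $E^s\oplus E^u$ is also tangent to a foliation $\cF^{su}$, then $f$ is {\it jointly integrable}. For non-integer $r$, $C^r$ denotes the usual H\"older class.

For Anosov diffeomorphisms, the equation is governed by periodic orbits. One says that $\varphi$ has {\it constant periodic data} if its average is the same on all of them.

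\begin{theorem}\label{thm:Livsic}
{\rm(\cite{Livsic,LMM,Journe}; see \cite[Theorem 0.1]{W})} Consider a transitive Anosov diffeomorphism $f$ and a H\"older function $\varphi$.
\begin{enumerate}[{\bf I.}]
\item {\bf Existence.} If $\varphi$ has constant periodic data, then \eqref{eq:coh} has a continuous solution.
\item {\bf H\"older regularity.} Continuous solutions are H\"older.
\item {\bf Higher regularity.} If $f,\varphi\in C^r$ for a non-integer $r>1$, then continuous solutions are $C^r$.
\end{enumerate}
\end{theorem}

In the partially hyperbolic case, Katok and Kononenko \cite{KK} replaced periodic orbits by cycles. An {\it accessible sequence} $\gamma=(x_0,\dots,x_l)$ is a chain of legs $(x_i,x_{i+1})$, each running in a leaf of $\cF^s$ or of $\cF^u$. It is a {\it periodic cycle} if $x_l=x_0$. For H\"older $\varphi$, assign to a stable leg $(x,y)$, respectively an unstable leg $(x,y)$, the number
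$$
-\sum_{n\ge0}\big(\varphi(f^ny)-\varphi(f^nx)\big),\qquad\text{respectively}\qquad
\sum_{n<0}\big(\varphi(f^ny)-\varphi(f^nx)\big).
$$
The sum of these numbers over the legs of $\gamma$ is denoted by $PCF_\gamma(\varphi,f)$.

\begin{definition}
A H\"older function $\varphi$ has {\it trivial periodic cycle functional} when $PCF_\gamma(\varphi,f)$ vanishes on all periodic cycles $\gamma$.
\end{definition}

This condition is necessary for a continuous solution. Wilkinson \cite[Theorem A]{W} proved that it is sufficient when $f$ is {\it accessible}, that is, when accessible sequences join all pairs of points. At the opposite extreme, Correa \cite{Correa} proved sufficiency for smooth enough $\varphi$ over a class of toral automorphisms and their jointly integrable perturbations. Li and Shi \cite{LS} then treated the two jointly integrable families that come from the classification \cite{Ham,HP,HS} on 3-manifolds with virtually solvable fundamental group.

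\begin{itemize}
\item A {\it DA-system} is a partially hyperbolic diffeomorphism of $\T^3$ homotopic to a hyperbolic automorphism.
\item Let $A,B\in{\rm GL}(2,\Z)$ commute, with $A$ hyperbolic, and let $M_B$ be the quotient of $\T^2\times\R$ by $(x,t+1)\sim(Bx,t)$. An {\it AB-system} with {\it central rotation number} $\alpha$ is a partially hyperbolic diffeomorphism of $M_B$ topologically conjugate to $A_\alpha(x,t)=(Ax,t+\alpha)$.
\end{itemize}

We give a simpler proof of their result. For DA-systems it yields a stronger statement.

\begin{theorem}\label{thm:DA}
Consider a jointly integrable DA-system $f$ of class $C^{1+}$ and a H\"older function $\varphi$.
\begin{enumerate}[{\bf I.}]
\item {\bf Existence.} Equation \eqref{eq:coh} has a continuous solution exactly when $\varphi$ has trivial periodic cycle functional.
\item {\bf H\"older regularity.} Continuous solutions are H\"older.
\item {\bf Higher regularity.} If $f,\varphi\in C^r$ for a non-integer $r>1$, then continuous solutions are $C^r$.
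\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.6]{LS}, which assumes $f\in C^2$ and $\varphi\in C^{1+}$, and which under bunching conditions obtains $C^r$ solutions from $C^k$ data for $r<k-1$.

The proof in \cite{LS}, following \cite{Correa}, turns $\varphi$ into a cocycle over a $\Z^3$-action on a center leaf. It uses smoothness of the conjugacy and of the holonomies along the center, solves a small divisor problem with Roth's theorem, and then shows that a remaining homomorphism $\Z^3\to\R$ is zero. We need none of these steps. For the linear map, the functional of a parallelogram is an alternating sum along the orbits of its four corners. When one corner is fixed and the sides are averaged, the other three corners equidistribute, leaving a Birkhoff sum at the fixed corner. This gives constant periodic data, and Theorem \ref{thm:Livsic} applies.

Four-legged cycles are the ``simple'' cycles of Gogolev and Rodriguez Hertz \cite{GRH}. The idea of reading periodic data from long cycles occurs in \cite[Theorem 1.5]{LS}, a separate result on homoclinic two-legged cycles of Anosov maps. The foliations $\cF^s$, $\cF^u$ of a jointly integrable DA-system have no such cycles.

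For AB-systems, arithmetic cannot be avoided. A number $\alpha$ is {\it $(C,\tau)$-Diophantine} if ${\rm dist}(q\alpha,\Z)>C|q|^{-\tau}$ for all integers $q\ne0$, where $C>0$.

\begin{theorem}\label{thm:AB}
{\rm(\cite[Theorem 1.8]{LS})} Consider a jointly integrable AB-system $f\in C^k$ and a function $\varphi\in C^r$. Suppose that the central rotation number is $(C,\tau)$-Diophantine with $1<\tau<\min\{r,k/2\}$.
\begin{enumerate}[{\bf I.}]
\item {\bf Existence.} Equation \eqref{eq:coh} has a continuous solution exactly when $\varphi$ has trivial periodic cycle functional.
\item {\bf H\"older regularity.} Continuous solutions are H\"older.
\item {\bf Higher regularity.} Continuous solutions are $C^\beta$ for all $\beta<\min\{k-2\tau,r-\tau\}$.
\end{enumerate}
\end{theorem}

Here we keep the plan of \cite{Correa,LS}: solve the equation on an invariant center circle, then extend the solution along accessible sequences. In \cite{LS}, smoothness of the extension is quoted from \cite{Correa}, where it comes from the holonomy theory of \cite{PSW} applied to a skew product. We prove it directly with one interpolation inequality, without any regularity of holonomies. Together the two theorems give the main result of \cite{LS}.

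\begin{corollary}\label{cor:main}
Let $f$ be a jointly integrable partially hyperbolic diffeomorphism of a 3-manifold with virtually solvable fundamental group, and let $(f,\varphi)$ be as in Theorem \ref{thm:DA} or Theorem \ref{thm:AB}. Then triviality of the periodic cycle functional is necessary and sufficient for \eqref{eq:coh} to have a continuous solution.
\end{corollary}

\begin{remark}
The relation between $\tau$ and the smoothness is not repeated in \cite[Corollary 1.10]{LS}, but some such relation must be understood there. Take $B={\rm Id}$ and $f=A_\alpha$, with $\alpha$ Diophantine and ${\rm dist}(q\alpha,\Z)<q^{-4}$ on an infinite set $Q\subset\Z^+$. Then $\varphi=\sum_{q\in Q}q^{-4}\cos2\pi qt$ is $C^2$ and has trivial periodic cycle functional. There is no continuous solution, since its Fourier coefficients on the circle $\{x=0\}$ would not tend to zero.
\end{remark}

\noindent{\bf Organization of this paper:} Section \ref{sec:linear} contains the averaging argument. Theorem \ref{thm:DA} is deduced from it in Section \ref{sec:DA}, and Section \ref{sec:AB} is devoted to Theorem \ref{thm:AB}.

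\section{Preliminaries and periodic data for linear Anosov systems}\label{sec:linear}

We begin with three standard facts. The first gives the necessity of trivial periodic cycle functional in both theorems.

\begin{lemma}\label{lem:PCF}
Let $\varphi$ be $\theta$-H\"older and let $\gamma$ be an accessible sequence from $x$ to $y$.
\begin{enumerate}
\item If $u$ is a continuous solution of \eqref{eq:coh}, then $PCF_\gamma(\varphi,f)=u(y)-u(x)$.
\item $PCF_{f(\gamma)}(\varphi,f)-PCF_\gamma(\varphi,f)=\varphi(y)-\varphi(x)$.
\item If $\gamma$ is a single leg of length $\ell$, then $|PCF_\gamma(\varphi,f)|\le C\ell^\theta$, with $C$ independent of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By additivity we may assume that $\gamma$ is one leg. In (1) the series telescopes. In (2) the two series differ by their term of index $0$. In (3) the $n$-th term is $O((\nu^{|n|}\ell)^\theta)$.
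\end{proof}

Now let $A\in{\rm GL}(3,\Z)$ be hyperbolic, with unit eigenvectors $e_s,e_u$ for real eigenvalues $\lambda,\mu$ satisfying $|\lambda|<1<|\mu|$. Stable and unstable legs are taken along $e_s$ and $e_u$.

The characteristic polynomial of $A$ is irreducible over $\mathbb Q$, as otherwise it would have a root $\pm1$. The rational vectors orthogonal to an eigenvector form a proper $A^T$-invariant subspace of $\mathbb Q^3$, which is therefore zero. So the Kronecker--Weyl theorem applies: for $e\in\{e_s,e_u\}$ and continuous $\psi$,
\begin{equation}\label{eq:Weyl}
\frac1{2S}\int_{-S}^S\psi(x+ae)\,da\longrightarrow\int_{\T^3}\psi
\qquad\text{as }S\to\infty,\text{ uniformly in }x.
\end{equation}

\begin{proposition}\label{prop:average}
If a H\"older function $\psi:\T^3\to\R$ has trivial periodic cycle functional over $A$, then its average on every periodic orbit equals $\int_{\T^3}\psi$.
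\end{proposition}

\begin{proof}
Subtracting a constant, assume $\int\psi=0$. Let $\theta$ be a H\"older exponent of $\psi$, and put
$$
\Delta(x;a,b)=\psi(x)-\psi(x+ae_s)-\psi(x+be_u)+\psi(x+ae_s+be_u).
$$
Pairing the terms in either way gives $|\Delta(x;a,b)|\le C\min\{|a|,|b|\}^\theta$. The hypothesis for the cycle $(x,\ x+ae_s,\ x+ae_s+be_u,\ x+be_u,\ x)$ reads
\begin{equation}\label{eq:parallelogram}
\sum_{n\in\Z}\Delta(A^nx;\lambda^na,\mu^nb)=0,
\end{equation}
where the stable legs supply the terms $n\ge0$ and the unstable legs the terms $n<0$.

Let $\bar\Delta(x;S,T)$ be the mean of $\Delta(x;a,b)$ over $|a|\le S$, $|b|\le T$. Then
\begin{equation}\label{eq:small}
|\bar\Delta(x;S,T)|\le C\min\{S,T\}^\theta.
\end{equation}
Fix $\varepsilon>0$. Apply \eqref{eq:Weyl} to the last three terms of $\Delta$, integrating first in $a$ for the last one. We obtain $L$ such that, for all $x$,
\begin{equation}\label{eq:large}
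|\bar\Delta(x;S,T)-\psi(x)|\le\varepsilon\qquad\text{whenever }S,T\ge L.
\end{equation}

The series \eqref{eq:parallelogram} converges uniformly on the square $|a|,|b|\le R$. Averaging over this square,
$$
\sum_{n\in\Z}\bar\Delta\big(A^nx;|\lambda|^nR,|\mu|^nR\big)=0.
$$
The integers $n$ with $|\lambda|^nR\ge L$ and $|\mu|^nR\ge L$ form an interval $I_R$, and $\#I_R\to\infty$ as $R\to\infty$. Use \eqref{eq:large} for $n\in I_R$. By \eqref{eq:small}, the remaining terms are dominated by two geometric series. Hence
$$
\Big|\sum_{n\in I_R}\psi(A^nx)\Big|\le\varepsilon\,\#I_R+CL^\theta\Big(\frac1{1-|\lambda|^\theta}+\frac1{1-|\mu|^{-\theta}}\Big).
$$
Take $x$ periodic, divide by $\#I_R$ and let $R\to\infty$. The average of $\psi$ on the orbit of $x$ has modulus at most $\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Cohomological equations for DA-systems}\label{sec:DA}

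We pass to the linear map with the structure theorem that is also the starting point of \cite{LS}. Its conclusions about smoothness along the center are not needed, and we omit them.

\begin{theorem}\label{thm:structure}
{\rm(\cite{HU}, \cite[Lemma 2.2]{GS}, \cite[Theorem 1.2 and Section 2]{HS})} A jointly integrable $C^{1+}$ DA-system $f$ is Anosov. Its linear part $A$ has three real eigenvalues of distinct moduli. The conjugacy $h$ from $f$ to $A$ maps the leaves of $\cF^s$ and $\cF^u$ onto the lines in the most contracted and the most expanded eigendirection, respectively.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:DA}]
Suppose that $\varphi$ has trivial periodic cycle functional. A conjugacy between Anosov diffeomorphisms is bi-H\"older \cite[Theorem 19.1.2]{KH}, so $\psi=\varphi\circ h^{-1}$ is H\"older. If $\gamma$ is a periodic cycle of $A$, then $h^{-1}(\gamma)$ is one of $f$, and comparing the series term by term gives
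$$
PCF_\gamma(\psi,A)=PCF_{h^{-1}(\gamma)}(\varphi,f)=0.
$$
By Proposition \ref{prop:average}, $\psi$ has constant periodic data over $A$, and hence so does $\varphi$ over $f$. Since $f$ is a transitive Anosov diffeomorphism, Theorem \ref{thm:Livsic} gives a continuous solution, as well as parts II and III.
\end{proof}

\section{Cohomological equations for AB-systems}\label{sec:AB}

Call a sequence {\it subexponential} if it is $O(e^{\varepsilon n})$ for every $\varepsilon>0$. Products and partial sums of such sequences are subexponential. We quote three classical theorems, all of which are also used in \cite{LS}.

\begin{theorem}\label{thm:classical}
The following statements hold, with real exponents.
\begin{enumerate}
\item {\rm(\cite[Theorems 4.1 and 6.1]{HPS})} Let $f\in C^k$, $k>1$, be partially hyperbolic with an invariant foliation tangent to $E^c$. Suppose that $\sup\|Df^{\pm n}|_{E^c}\|$ is subexponential, so that an iterate of $f$ is $k$-normally hyperbolic. Then the center leaves and their saturations by $\cF^s$ and by $\cF^u$ are uniformly $C^k$ immersed manifolds, tangent to $E^c$, $E^s\oplus E^c$ and $E^c\oplus E^u$.
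\item {\rm(\cite{KO})} A $C^k$ circle diffeomorphism with $(C,\tau)$-Diophantine rotation number, where $k>\tau+1$, is conjugate to the rotation by a diffeomorphism of class $C^\rho$ for all $\rho<k-\tau$.
\item {\rm(\cite{Journe}; see also \cite[Section 1]{W})} Let $0<\beta<k$ with $\beta\notin\Z$. A function that is uniformly $C^\beta$ along two complementary transverse continuous foliations with uniformly $C^k$ leaves is $C^\beta$.
\end{enumerate}
\end{theorem}

Let $f$ be as in Theorem \ref{thm:AB}, let $h\circ f=A_\alpha\circ h$, and put $m=\lfloor k\rfloor$. Let $\pi:M_B\to\R/\Z$ be the $t$-coordinate of $h$, so that $\pi\circ f=\pi+\alpha$.

Choose coordinates $(x_s,x_u)$ on $\R^2$ that diagonalize $A$. They also diagonalize $B$, with entries of moduli $\omega$ and $\omega^{-1}$, and the metric $\omega^{2t}dx_s^2+\omega^{-2t}dx_u^2+dt^2$ descends to $M_B$. The coordinate lines define foliations $\cL^s,\cL^u,\cL^c$, along which $A_\alpha$ multiplies lengths by constants $\kappa,\kappa^{-1},1$. Since $f$ has distinct asymptotic orbits, $A_\alpha$ is not an isometry. We may therefore label the coordinates so that $\kappa<1$.

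The next lemma collects routine facts about this model. We include the proof for completeness.

\begin{lemma}\label{lem:model}
The conjugacy $h$ maps $\cF^s,\cF^u$ to $\cL^s,\cL^u$. The $h$-preimages $\cF^c$, $\cF^{sc}$, $\cF^{cu}$ of the foliations $\cL^c$, $\{x_u={\rm const}\}$, $\{x_s={\rm const}\}$ have uniformly $C^k$ leaves, tangent to the corresponding bundles. The derivatives of $f^n$ along $\cF^{sc}$ of orders $1,\dots,m$ are subexponential, uniformly on $M_B$.
\end{lemma}

\begin{proof}
The leaves of $\cL^s$ are the stable sets of $A_\alpha$. So each is partitioned into $h$-images of leaves of $\cF^s$. These images are open intervals, and by connectedness there is only one. The same holds for $\cF^u$. In particular, the fibers of $\pi$ are the accessibility classes of $f$.

Each fiber thus lies in a leaf of $\cF^{su}$ and contains no center arc, meaning a nontrivial arc tangent to $E^c$. By compactness, for each $\delta>0$ the diameter of $\pi(J)$ is bounded away from zero over center arcs of length $|J|=\delta$. As $f$ preserves this diameter, there is $\delta'>0$ with
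\begin{equation}\label{eq:short}
|J|\le\delta'\quad\Longrightarrow\quad|f^nJ|<\delta\ \text{ for all }n\in\Z.
\end{equation}
For small $\delta$, all $A_\alpha$-iterates of $h(J)$ are then small, which forces $h(J)$ into a leaf of $\cL^c$. A center arc passes through every point by Peano's theorem, so $\cF^c$ is tangent to $E^c$.

Given $\varepsilon>0$, choose $\delta$ so that $\log\|Df|_{E^c}\|$ varies by at most $\varepsilon$ on arcs of length $\delta$. For a center arc $J\ni x$ of length $\delta'$, \eqref{eq:short} gives
$$
\|Df^n|_{E^c(x)}\|\le e^{\varepsilon|n|}\,|f^nJ|/|J|\le e^{\varepsilon|n|}\,\delta/\delta',\qquad n\in\Z.
$$
So Theorem \ref{thm:classical}(1) applies and gives the second assertion.

It also follows that $Df^n$ is subexponential on $E^s\oplus E^c$. In uniform leaf charts along an orbit, write $f^n$ as $F_n=f_n\circ\dots\circ f_1$, with the $f_i$ bounded in $C^m$. For $2\le j\le m$ the chain rule gives $D^jF_{i+1}=Df_{i+1}\,D^jF_i+Q_i$, where $Q_i$ is a polynomial of degree at most $j$ in $DF_i,\dots,D^{j-1}F_i$ with bounded coefficients. Hence $D^jF_n=\sum_{i<n}Df_n\cdots Df_{i+2}\,Q_i$ is subexponential, by induction on $j$.
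\end{proof}

The center leaf $\Gamma=h^{-1}(\{0\}\times\R/\Z)$ is thus an invariant $C^k$ circle that meets each accessibility class exactly once. We first treat functions vanishing on $\Gamma$, for which no arithmetic is needed. Playing exponential decay against subexponential growth of center derivatives is a familiar device; compare \cite{GKS}.

\begin{proposition}\label{prop:extend}
Let $0<\beta<b\le m$, and let $\varphi\in C^b$ vanish on $\Gamma$ and have trivial periodic cycle functional. Then $\varphi=u\circ f-u$ for some $u\in C^\beta$.
\end{proposition}

\begin{proof}
We may assume $\beta\notin\Z$. Put $\theta=\min\{b,1\}$. Define $u(x)=PCF_\gamma(\varphi,f)$, where $\gamma$ is any accessible sequence from $\Gamma$ to $x$. By hypothesis the choice of $\gamma$ does not matter, and Lemma \ref{lem:PCF} gives
\begin{equation}\label{eq:u}
u|_\Gamma=0,\qquad u\circ f-u=\varphi,\qquad
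|u(x)-u(y)|\le C\,d_*(x,y)^\theta\ \text{ for }y\in\cF^*(x),\ *=s,u.
\end{equation}

We show that $u$ is uniformly $C^\beta$ along $\cF^{sc}$. Let $D\subset\R^2$ be the closed unit disc. Take finitely many foliation boxes whose plaques are, in smooth coordinates, graphs $\sigma(\xi)=(\xi,\zeta(\xi))$ over $2D$ with bounded $C^m$ norm. Choose them so that $M_B$ is covered by the interiors of those discs $P=\sigma(D)$ that stay a fixed distance from the boundary of their box. Fix such a $P$. The constants below do not depend on it.

Let $n\ge0$. Since $A_\alpha$ does not expand the leaves $\{x_u={\rm const}\}$, the set $h(f^nP)$ has a lift to $\R^3$ lying in one such plane and in a compact set independent of $n$. Move the points of this lift along the bounded unstable and stable segments
$$
(x_s,x_u,t)\longrightarrow(x_s,0,t)\longrightarrow(0,0,t).
$$
By uniform continuity, $h^{-1}$ takes these segments to arcs of length at most some constant $R$. Pulling the first move back by $h\circ f^n$ gives a continuous map $z\mapsto z'$ from $P$ into a leaf of $\cF^{sc}$, with $d_u(f^nz,f^nz')\le R$ and $d_s(f^nz',\Gamma)\le R$. Therefore
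\begin{equation}\label{eq:slide}
d_u(z,z')\le R\nu^n,\qquad d_s(f^{2n}z',\Gamma)\le R\nu^n.
\end{equation}
For $n$ beyond a fixed $n_0$, the points $z'$ lie in the box, and so by connectedness in a single plaque $\sigma_n(2D)$. Set
$$
g_n=-\sum_{j=0}^{2n-1}\varphi\circ f^j\circ\sigma_n=(u-u\circ f^{2n})\circ\sigma_n.
$$
By Lemma \ref{lem:model} and the chain rule, $\|g_n\|_{C^b(2D)}$ is subexponential.

For $z=\sigma(\xi)\in P$, write $z'=\sigma_n(\xi')$, so that $|\xi-\xi'|\le C\nu^n$. By \eqref{eq:u} and \eqref{eq:slide},
\begin{align*}
|u(z)-g_n(\xi)|&\le|u(z)-u(z')|+|u(f^{2n}z')|+|g_n(\xi')-g_n(\xi)|\\
&\le C\big(1+\|g_n\|_{C^b(2D)}\big)\nu^{\theta n}.
\end{align*}
Thus $g_n\to u\circ\sigma$ exponentially fast in $C^0(D)$. Apply the interpolation inequality \cite[Appendix A]{Hor}
$$
\|g\|_{C^\beta(D)}\le C\,\|g\|_{C^0(D)}^{1-\beta/b}\,\|g\|_{C^b(D)}^{\beta/b}
$$
to $g=g_{n+1}-g_n$. The first factor decays exponentially and the second is subexponential. Hence $g_n$ converges in $C^\beta(D)$, and $\|u\circ\sigma\|_{C^\beta(D)}$ is bounded independently of $P$.

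The same argument for $f^{-1}$, with $u\circ f^{-1}-u=-\varphi\circ f^{-1}$, shows that $u$ is uniformly $C^\beta$ along $\cF^{cu}$, and hence along $\cF^u$. Theorem \ref{thm:classical}(3) for $\cF^{sc}$ and $\cF^u$ now gives $u\in C^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AB}]
Suppose that $\varphi$ has trivial periodic cycle functional, and let $0<\beta<\min\{k-2\tau,r-\tau\}$. Choose $b,\rho$ with $\beta<b<\rho-\tau$ and $\rho<\min\{r,k-\tau\}$. Then $\rho>1$ and $b<m$. Since $k>2\tau>\tau+1$, Theorem \ref{thm:classical}(2) gives a $C^\rho$ diffeomorphism $\eta:\Gamma\to\R/\Z$ conjugating $f|_\Gamma$ to the rotation by $\alpha$.

The function $\psi=\varphi\circ\eta^{-1}$ is $C^\rho$, so its Fourier coefficients satisfy $\widehat\psi_l=O(|l|^{-\rho})$. Put $c=\widehat\psi_0$ and $\widehat w_l=\widehat\psi_l/(e^{2\pi il\alpha}-1)$ for $l\ne0$. We use the classical count of small divisors (cf.\ \cite{Arnold}). The points $l\alpha$ with $|l|\le2N$ are $C(4N)^{-\tau}$-separated in $\R/\Z$, so on either side of $0$ the $j$-th of them is at distance at least $jC(4N)^{-\tau}$. Hence
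$$
\sum_{N\le|l|<2N}|l|^b\,|\widehat w_l|=O\big(N^{b-\rho+\tau}\log 2N\big).
$$
This is summable over $N=1,2,4,\dots$. So $w(t)=\sum_{l\ne0}\widehat w_le^{2\pi ilt}$ is $C^b$, and $\psi(t)=w(t+\alpha)-w(t)+c$.

Extend $w\circ\eta$ from the $C^k$ circle $\Gamma$ to a function $v\in C^b(M_B)$. The function $\varphi-(v\circ f-v+c)$ is $C^b$, vanishes on $\Gamma$, and has trivial periodic cycle functional by Lemma \ref{lem:PCF}(1). By Proposition \ref{prop:extend} it equals $u\circ f-u$ with $u\in C^\beta$. Then $u+v$ is a $C^\beta$ solution of \eqref{eq:coh}, which proves part I.

Finally, let $g$ be the difference of two continuous solutions. Then $g\circ f-g$ is constant, and this constant is zero because $g$ is bounded. So $g$ is constant on $\Gamma$, where $f$ is minimal. By Lemma \ref{lem:PCF}(1) it is also constant on accessibility classes, and hence on $M_B$. Every continuous solution therefore differs from $u+v$ by a constant, which proves parts II and III.
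\end{proof}

\end{document}
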